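\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\def\proof{\noindent{\bf Proof: }}
\def\qed{\hskip 20pt{\vrule height7pt width6pt depth0pt}\hfil}
\newcommand{\forb}{\mathrm{forb}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Repeated columns and distinct differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix integers $k\ge1$ and $t\ge2$. Suppose that a family $\cA$ of subsets of $[m]=\{1,2,\ldots,m\}$ admits no two disjoint $k$-sets $S,T$ such that $t$ members contain $S$ and miss $T$, while $t$ members contain $T$ and miss $S$. Anstee and Lu proved that $|\cA|$ is $O(m^k)$, using a strong stability theorem of Anstee and Keevash. We give a short proof from first principles, with the bound $|\cA|\le 4(t-1)(t+k-1)m^k$.

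The stability theorem, and the case analysis that goes with it, are replaced by the Marica--Sch\"onheim inequality: a family of sets has at least as many differences as members. The same method shows that the constant can be taken linear in $t$, which is best possible.
\end{abstract}

\section{Introduction}

Our subject is the number of sets that a family can have when a certain pattern is forbidden on every small part of the ground set. Such questions are usually posed for matrices. A (0,1)-matrix is \emph{simple} if its columns are distinct, so a simple $m$-rowed matrix is the incidence matrix of a family of subsets of $[m]$. A matrix $F$ is a \emph{configuration} in a matrix $M$ if some submatrix of $M$ becomes $F$ after permuting rows and columns. Otherwise $M$, or the corresponding family, \emph{avoids} $F$. The largest size of a family of subsets of $[m]$ avoiding $F$ is denoted $\forb(m,F)$. See \cite{survey} for background.

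Write $t\cdot F$ for the matrix in which each column of $F$ is repeated $t$ times. Write $F_{0,p,q,0}$ for the two-columned matrix with $p$ rows $[1\,0]$ and $q$ rows $[0\,1]$. We say that a set \emph{misses} $T$ if it is disjoint from $T$. Thus a family has the configuration $t\cdot F_{0,p,q,0}$ exactly when there are disjoint sets $S,T$, of sizes $p$ and $q$ in either order, such that
\begin{center}
$t$ members contain $S$ and miss $T$, and $t$ members contain $T$ and miss $S$.
\end{center}
We work with sets from now on.

Anstee and Sali \cite{AS05} conjectured that the order of growth of $\forb(m,F)$ is always attained by a product of identity matrices, their complements and triangular matrices. A counterexample to the general statement has recently been announced \cite{ASW}. The conjecture does hold for two-columned $F$, by Anstee and Keevash \cite{AK}, and for $t\cdot F$ with $F$ two-columned, by Anstee and Lu \cite{AL}. The hard case of the latter result is the main theorem of \cite{AL}, which we reprove with an explicit constant.

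\begin{thm}\label{main}
Let $k\ge1$ and $t\ge2$ be given. Then $\forb(m,t\cdot F_{0,k,k,0})$ is $\Theta(m^k)$. More precisely, for all $m\ge1$,
$$\binom{m}{k}\le\forb(m,t\cdot F_{0,k,k,0})\le 4(t-1)(t+k-1)\,m^k.$$
\end{thm}

The $O(m^k)$ bound for $t=1$ follows, since a family avoiding $F_{0,k,k,0}$ also avoids $2\cdot F_{0,k,k,0}$.

The proof in \cite{AL}, the only earlier one we know, has two parts. First, an induction on matrices with bounded column multiplicity reduces the theorem to an $O(m^{k-1})$ bound for families avoiding both $F_{0,k,k,0}$ and $t\cdot F_{0,k,k-1,0}$. Second, that bound is proved, separately for $k=2$ and $k\ge3$. For $k\ge3$ the stability theorem of \cite{AK} assigns a structural type to each large level of the family (a level consists of the members of one size). Auxiliary bipartite graphs are then pruned to have large minimum degree, and a pigeonhole argument across the levels is carried out in two cases, according to the type.

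The reduction is due to Anstee and Lu, and Section~\ref{reduction} is their induction unrolled into a direct count. We also keep their idea of looking for a $(k-1)$-set that recurs in many levels. What is new is the choice of these sets in Section~\ref{differences}: we take the differences $A\setminus B$ of two members of the same level. The inequality of Marica and Sch\"onheim \cite{MS} supplies enough of them, and a recurring difference gives the forbidden configuration at once. No description of the levels is needed, and all $k$ are treated together. We include the short proof of the inequality, so Sections~\ref{reduction} and~\ref{differences} prove Theorem~\ref{main} without quoting any result. Section~\ref{applications} gives two by-products and is not needed for the theorem.

\section{The Reduction}\label{reduction}

Let $t\ge2$ and let $\cA$ be a family of subsets of $[m]$ avoiding $t\cdot F_{0,k,k,0}$. For $0\le r\le m$, a member $A\in\cA$ \emph{extends} a set $X\subseteq[r]$ if $A\cap[r]=X$; here $[0]=\emptyset$. For $0\le r<m$, let $\cH_r$ be the family of those $X\subseteq[r]$ such that
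\begin{itemize}
\item[(i)] at least $t$ members of $\cA$ extend $X$, and
\item[(ii)] among the members extending $X$, some contain $r+1$ and some do not.
\end{itemize}

\begin{lemma}\label{reduce}
Each $\cH_r$ avoids both $F_{0,k,k,0}$ and $t\cdot F_{0,k,k-1,0}$. If $|\cA|\ge t$, then
$$|\cA|\le 2(t-1)\sum_{r=0}^{m-1}|\cH_r|.$$
\end{lemma}

\proof By (i), a copy of $F_{0,k,k,0}$ in $\cH_r$ gives a copy of $t\cdot F_{0,k,k,0}$ in $\cA$. Suppose next that $\cH_r$ has $t\cdot F_{0,k,k-1,0}$ on $S,T\subseteq[r]$, with $|S|=k-1$ and $|T|=k$. By (ii), the $t$ sets containing $S$ and missing $T$ extend to members containing $r+1$, and the other $t$ sets extend to members not containing $r+1$. This gives $t\cdot F_{0,k,k,0}$ in $\cA$ on $S\cup\{r+1\}$ and $T$. Both configurations are therefore avoided.

For $A\in\cA$, take the largest $r\le m$ such that at least $t$ members agree with $A$ on $[r]$. It exists because $|\cA|\ge t$, and $r<m$ because $t\ge2$. Fewer than $t$ members agree with $A$ on $[r+1]$, so $A\cap[r]\in\cH_r$. Charge $A$ to the pair $(r,A\cap[r])$. A given pair is charged by at most $t-1$ members containing $r+1$ and by at most $t-1$ members not containing it. \qed

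\section{Counting Differences}\label{differences}

For a family $\cL$, let $\cD(\cL)=\{A\setminus B\,:\,A,B\in\cL\}$, where $A=B$ is allowed. The following inequality is classical, and so is its proof by induction on the ground set (compare \cite{AD}).

\begin{lemma}[Marica and Sch\"onheim \cite{MS}]\label{ms}
Every family $\cL$ of subsets of $[n]$ satisfies $|\cD(\cL)|\ge|\cL|$.
\end{lemma}

\proof The case $n=0$ is trivial. For $n\ge1$ put
$$\cP=\{A\setminus\{n\}:A\in\cL\},\qquad \cQ=\{X\subseteq[n-1]:X\in\cL\hbox{ and }X\cup\{n\}\in\cL\}.$$
Then $\cQ\subseteq\cP$ and $|\cL|=|\cP|+|\cQ|$. If $D\in\cD(\cP)$, then at least one of $D$ and $D\cup\{n\}$ lies in $\cD(\cL)$. If $D=X\setminus Y$ with $X,Y\in\cQ$, then both do, since $D\cup\{n\}=(X\cup\{n\})\setminus Y$. By induction, $|\cD(\cL)|\ge|\cD(\cP)|+|\cD(\cQ)|\ge|\cP|+|\cQ|$. \qed

\begin{lemma}\label{key}
Let $k,t\ge1$ and $n\ge0$. If a family $\cH$ of subsets of $[n]$ avoids both $F_{0,k,k,0}$ and $t\cdot F_{0,k,k-1,0}$, then $|\cH|\le 2(t+k-1)(n+1)^{k-1}$.
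\end{lemma}

\proof If $|A|\le|B|$ then $|A\setminus B|\le|B\setminus A|$. Avoiding $F_{0,k,k,0}$ therefore gives
\begin{equation}\label{oneway}
|A\setminus B|\le k-1\qquad\hbox{for all }A,B\in\cH\hbox{ with }|A|\le|B|.
\end{equation}
Let $\cL_i$ consist of the members of $\cH$ of size $i$. By Lemma~\ref{ms},
\begin{equation}\label{levels}
|\cH|\le\sum_{i=0}^n|\cD(\cL_i)|,
\end{equation}
and by (\ref{oneway}) every set counted on the right has size at most $k-1$.

We claim that a $(k-1)$-set $S$ is counted at most $2t+2k-3$ times. If not, there are $A_j,B_j\in\cH$ for $1\le j\le 2t+2k-2$ with $A_j\setminus B_j=S$ and with $|A_j|=|B_j|$ strictly increasing in $j$. For $i\le j$ the set $A_i\setminus B_j$ contains $S$, so by (\ref{oneway}) it equals $S$. Thus
\begin{equation}\label{nested}
A_i\setminus S\subseteq B_j\qquad\hbox{for }i\le j.
\end{equation}
Put $u=t+2k-1$. Then $|A_u\setminus S|\ge|B_t|+(2k-1)-(k-1)=|B_t|+k$, so we can choose a $k$-set
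$$T\subseteq (A_u\setminus S)\setminus B_t.$$
By (\ref{nested}), the sets $A_1,\ldots,A_t$ lie inside $S\cup B_t$, so they contain $S$ and miss $T$. By (\ref{nested}) again, the sets $B_u,\ldots,B_{u+t-1}$ contain $A_u\setminus S$, so they contain $T$ and miss $S$. This is a copy of $t\cdot F_{0,k,k-1,0}$, and the claim follows.

There are at most $(n+1)^{k-1}$ subsets of $[n]$ of size $k-1$. There are at most $(n+1)^{k-2}$ smaller subsets (none if $k=1$), and each is counted at most $n+1$ times in (\ref{levels}). Hence $|\cH|\le(2t+2k-3)(n+1)^{k-1}+(n+1)^{k-1}$. \qed

\vskip 10pt
\noindent{\bf Proof of Theorem~\ref{main}: } The family of all $k$-subsets of $[m]$ avoids $t\cdot F_{0,k,k,0}$, since no $k$-set lies in two of its members. This gives the lower bound. For the upper bound, let $\cA$ avoid $t\cdot F_{0,k,k,0}$. We may assume $|\cA|\ge t$. Lemmas~\ref{reduce} and~\ref{key} give
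$$|\cA|\le2(t-1)\sum_{r=0}^{m-1}2(t+k-1)(r+1)^{k-1}\le4(t-1)(t+k-1)\,m^k.\qed$$

\section{Some applications of the Counting}\label{applications}

A family avoiding $F_{0,k,k-1,0}$ also avoids $F_{0,k,k,0}$. So Lemma~\ref{key} with $t=1$ gives
$$\forb(m,F_{0,k,k-1,0})\le 2k(m+1)^{k-1},$$
an explicit form of one of the bounds of Anstee and Keevash \cite{AK}.

Keeping track of multiplicities, as the induction of \cite{AL} does, also determines the dependence on $t$ in Theorem~\ref{main} up to a factor depending only on $k$.

\begin{thm}\label{linear}
Let $k\ge1$, $t\ge2$ and $m\ge t-1$. Then
$$\frac{t-1}{m}\binom{m}{k+1}\le\forb(m,t\cdot F_{0,k,k,0})\le(2k+3)(t-1)\,m^k.$$
\end{thm}

\proof For the lower bound we use the construction of Graham and Sloane \cite{GS}. Sort the $(k+1)$-subsets of $[m]$ into $m$ classes by the sum of their elements modulo $m$, and keep the $t-1$ largest classes. A $k$-set lies in at most one set of each class, and so in fewer than $t$ of the sets kept.

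For the upper bound, let $\cA$ and $\cH_r$ be as in Section~\ref{reduction}. Let $\mu_r(X)$ be the number of members extending $X\subseteq[r]$, and put $N_r=\sum_{X\subseteq[r]}\min\{\mu_r(X),t-1\}$. Then $N_0\le t-1$ and $N_m=|\cA|$. It suffices to prove, for each $0\le r<m$, that
\begin{equation}\label{step}
N_{r+1}-N_r\le(2k+2)(t-1)(r+1)^{k-1}.
\end{equation}
For $X\subseteq[r]$ write $a=\mu_{r+1}(X)$, $b=\mu_{r+1}(X\cup\{r+1\})$ and $w(X)=\min\{a,b,t-1\}$. The contribution of $X$ to $N_{r+1}-N_r$ is
$$\min\{a,t-1\}+\min\{b,t-1\}-\min\{a+b,t-1\}.$$
This is at most $w(X)$, and it is zero unless $X\in\cH_r$.

Let $w_i(S)$ be the largest value of $\min\{w(A),w(B)\}$ over all $A,B\in\cH_r$ of size $i$ with $A\setminus B=S$, or $0$ if there is no such pair. Applying Lemma~\ref{ms} to $\{X\in\cH_r:|X|=i,\ w(X)\ge h\}$ and summing over $i$ and over $h=1,\ldots,t-1$ gives
$$N_{r+1}-N_r\le\sum_{X\in\cH_r}w(X)\le\sum_{S\subseteq[r],\ |S|\le k-1}\ \sum_{i=0}^r w_i(S).$$
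The sets $S$ of size less than $k-1$ contribute at most $(t-1)(r+1)^{k-1}$ in all. So (\ref{step}) follows once we show that $\sum_i w_i(S)\le(2k+1)(t-1)$ when $|S|=k-1$.

Suppose this fails. List the nonzero $w_i(S)$ in order of $i$ as $v_1,v_2,\ldots$, attained by pairs $(A_1,B_1),(A_2,B_2),\ldots$. Take the least $p$ with $v_1+\cdots+v_p\ge t$, and put $u=p+2k-1$. Then $\sum_{j<u}v_j\le(t-1)+(2k-1)(t-1)$, so $\sum_{j\ge u}v_j\ge t$. As in the proof of Lemma~\ref{key}, there is a $k$-set $T\subseteq(A_u\setminus S)\setminus B_p$, and by (\ref{nested}) it is missed by every $A_j$ with $j\le p$ and contained in every $B_j$ with $j\ge u$. At least $t$ members of $\cA$ extend one of these $A_j$ and contain $r+1$. At least $t$ members extend one of these $B_j$ and do not contain $r+1$. This gives $t\cdot F_{0,k,k,0}$ on $S\cup\{r+1\}$ and $T$, a contradiction. \qed

\begin{thebibliography}{9}

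\bibitem{AD} R. Ahlswede and D.E. Daykin, The number of values of combinatorial functions, {\it Bull. London Math. Soc.} {\bf 11} (1979), 49--51.

\bibitem{AK} R.P. Anstee and P. Keevash, Pairwise intersections and forbidden configurations, {\it European J. Combin.} {\bf 27} (2006), 1235--1248.

\bibitem{AL} R.P. Anstee and L. Lu, Repeated columns and an old chestnut, {\it Electron. J. Combin.} {\bf 20}(4) (2013), P2; arXiv:1305.0603.

\bibitem{AS05} R.P. Anstee and A. Sali, Small forbidden configurations IV: The 3 rowed case, {\it Combinatorica} {\bf 25} (2005), 503--518.

\bibitem{survey} R.P. Anstee and A. Sali, A survey of forbidden configuration results, {\it Electron. J. Combin.}, Dynamic Survey DS20.

\bibitem{ASW} R.P. Anstee, A. Sali and P. Wu, Forbidding $r$-extension of $C_4$ -- a counterexample of the Anstee--Sali conjecture, arXiv:2608.07646 (2026).

\bibitem{GS} R.L. Graham and N.J.A. Sloane, Lower bounds for constant weight codes, {\it IEEE Trans. Inform. Theory} {\bf 26} (1980), 37--43.

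\bibitem{MS} J. Marica and J. Sch\"onheim, Differences of sets and a problem of Graham, {\it Canad. Math. Bull.} {\bf 12} (1969), 635--637.

\end{thebibliography}
\end{document}
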